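\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}

\title{Asymptotics for the oldest common ancestor\\ along a recombining chromosome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the coalescent with recombination, each position of a chromosome has its own most recent common ancestor. We determine the asymptotic law of the age $H$ of the oldest of these ancestors, which Wiuf and Hein found by simulation to grow logarithmically with the recombination length $\rho$. At a large time $t$, the tail of $H$ is that of the maximum over $1+\rho t/2$ independent loci. This holds uniformly in $\rho$ and in the sample size, for any population size bounded away from zero and infinity. For a constant size, $H-\log\rho-\log\log\rho$ has an explicit Gumbel limit and all its moments converge. Multiple mergers change the answer. For every other $\Lambda$-coalescent satisfying a logarithmic moment condition, $H$ has Gaussian fluctuations of order $\sqrt{\log\rho}$, and it grows strictly more slowly than the tail at one locus predicts.
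\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

This paper determines how far back in time one must go before every position of a recombining chromosome has found a common ancestor. We work with the coalescent with recombination of Hudson \cite{Hudson}, also known through the ancestral recombination graph of Griffiths and Marjoram \cite{GM}. Going backward in time, recombination breaks the sampled chromosomes into pieces, and coalescence brings pieces together. The set of positions still without a common ancestor shrinks, splits into short tracts, and disappears at a finite time $H$. This is the time depth reached by an exact simulation of the model, and the largest value that a genome-wide scan of coalescence times can meet under neutrality.

Griffiths and Marjoram \cite{GM} bounded $\E[H]$ by a linear function of the recombination length $\rho$. Wiuf and Hein \cite{WH1} found in simulations that this bound is far too large and that the growth is logarithmic. We prove this, obtain $\E[H]$ up to $o(1)$, and identify the limit law. These results all follow from one formula for the tail of $H$, valid for all sample sizes and chromosome lengths at once. We then show that the Gumbel behavior is special to binary mergers.

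\bigskip

\textbf{Organization of the paper.} Section \ref{sec:back} defines the model and reviews earlier work. The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:proof}, \ref{sec:cor} and \ref{sec:lambda}. Section \ref{sec:ex} works out the constants for some standard models.

\bigskip

\textbf{Notation.} We write $[n]=\{1,\dots,n\}$. The letters $c,C,C'$ denote positive finite constants whose values may change between occurrences. These constants, and those implicit in $O(\cdot)$ and $o(\cdot)$, depend only on the bounds $\lambda_\pm$ introduced below and on the parameters declared fixed. We denote by $G$ a Gumbel variable, $\Pp(G\le x)=\exp(-e^{-x})$, and by $\Rightarrow$ convergence in distribution.

%%%%%%%%%%%%%%%%%%%%%%
\section{Background on the coalescent with recombination}
\label{sec:back}
%%%%%%%%%%%%%%%%%%%%%%

\textbf{The model.} Consider $n\ge2$ chromosomes, each a copy of the interval $[0,\rho]$, whose points are called \emph{loci}. Time runs backward from the present. The inverse population size at time $s$ is a measurable function $\lambda(s)>0$, and we set $L(t)=\int_0^t\lambda(s)\,\dd s$. The standard model is $\lambda\equiv1$.

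\begin{defi}
\label{def:arg}
The \emph{coalescent with recombination} is the Markov process $(\xi_s)_{s\ge0}$ of partitions of $[n]\times[0,\rho]$, whose blocks are called \emph{lineages}, that starts from the blocks $\{a\}\times[0,\rho]$, $a\in[n]$, and evolves as follows.
\begin{itemize}
\item Each pair of lineages merges at rate $\lambda(s)$.
\item Each lineage is cut at a position $u\in(0,\rho)$ at rate $\dd u/2$. It is then replaced by its intersections with $[n]\times[0,u)$ and $[n]\times[u,\rho]$, an empty set being discarded.
\end{itemize}
\end{defi}

The number of cuts is dominated by a Yule process, so the process does not explode. A lineage \emph{carries} the locus $x$ if it meets $[n]\times\{x\}$. The \emph{genealogy at $x$} is the path of the restriction of $\xi$ to $[n]\times\{x\}$. We use two standard properties.

\begin{itemize}
\item[(P1)] The restriction of $\xi$ to a subset of $[n]\times[0,\rho]$ is Markov and follows the same rules. For finitely many loci, its law depends only on the distances between them. In particular, samples of different sizes are coupled by restriction.
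\item[(P2)] Conditionally on the genealogy at $x$, mergers between two lineages carrying $x$ take place as this genealogy prescribes, and all other transitions keep their rates. The same holds with $[n]$ replaced by a subsample.
\end{itemize}

Property (P2) holds because the genealogy at $x$ is changed only by those mergers, whose rates depend on nothing else. It underlies the construction along the chromosome of Wiuf and Hein \cite{WH2}.

\bigskip

\textbf{The time $H$ and the uncoalesced tracts.} Let $K_x(s)$ be the number of lineages carrying $x$ at time $s$, and set
$$
T(x)=\inf\{s:K_x(s)=1\},\qquad H=\sup_{x\in[0,\rho]}T(x),\qquad U_t=\{x:T(x)>t\}.
$$
The set $U_t$ is a finite union of intervals of the form $[a,b)$ or $[a,\rho]$. We call its connected components \emph{tracts} and denote their number by $N_t$. Thus $\{H>t\}=\{N_t\ge1\}$.

\bigskip

\textbf{A tagged locus.} The genealogy at one locus is Kingman's coalescent \cite{Kingman} run with the clock $L$. Set
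$$
p_n(t)=\Pp(T(0)>t),\qquad \tau=\inf\{s:K_0(s)\le2\}.
$$
Then $L(\tau)$ is a sum of independent exponential variables with rates $\binom k2$, $3\le k\le n$. Hence
$$
\E\big[e^{L(\tau)}\big]=c_n:=\frac{3(n-1)}{n+1},\qquad \sup_n\E\big[e^{2L(\tau)}\big]<\infty .
$$
Since $\Pp(T(0)>t\mid\tau)=\min(1,e^{L(\tau)-L(t)})$, we obtain, uniformly in $n$ and $0\le s\le t$,
\begin{gather}
e^{-L(t)}\le p_n(t)\le 3e^{-L(t)},\qquad p_n(t)=c_ne^{-L(t)}+O\big(e^{-2L(t)}\big),\label{eq:tag}\\
\Pp\big(\tau>s,\ T(0)>t\big)\le Ce^{-L(t)-L(s)}.\label{eq:tau}
\end{gather}

\bigskip

\textbf{Earlier work.} The closest results are the linear bound of \cite{GM} and the simulations of \cite{WH1}. We know of no earlier limit theorem for $H$. The process $x\mapsto T(x)$ is stationary but not Markov, which is the reason for the Markov approximations of \cite{MC,MW}. Depperschmidt, Pardoux and Pfaffelhuber \cite{DPP} proved that genealogies at distant loci decorrelate polynomially in the distance. An additive error of this size is too large for our purpose, since $k$ distant loci all reach the height of the maximum with probability roughly $\rho^{-k}$.

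Several ingredients of our proofs are classical. Counting the ends of tracts goes back to Fisher's theory of junctions \cite{Fisher}, and the form of the answer fits Aldous's Poisson clumping heuristic \cite{Aldous}. The transition between neighboring loci in Lemma \ref{lem:cut} is that of \cite{WH2,MW}. Haas \cite{Haas} compares the extinction time of a self-similar fragmentation with that of a tagged point, through the moments of one and two tagged points. We make the same comparison here, and add more tagged loci to identify constants and limit laws.

%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{On the tail of $H$}

\textbf{Main hypothesis.} Whenever mergers are binary, we assume that there are constants $\lambda_\pm$ with
\begin{equation}
\label{hyp}\tag{$\mathbf A$}
0<\lambda_-\le\lambda(s)\le\lambda_+<\infty\qquad\text{for all }s\ge0 .
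\end{equation}
No regularity is required of $\lambda$. Set
$$
\mu=\mu(n,\rho,t):=\Big(1+\frac{\rho t}{2}\Big)\,p_n(t).
$$

\begin{theorem}
\label{thm:main}
Assume \eqref{hyp}. Then
$$
\lim_{t\to\infty}\ \sup_{n\ge2,\ \rho\ge0}\ \left|\frac{\Pp(H>t)}{1-e^{-\mu}}-1\right|=0 .
$$
Moreover, let $t\to\infty$ and let $n,\rho$ vary so that $\mu\to\mu_\infty\in(0,\infty)$. Then $N_t$ converges in distribution to a Poisson variable with mean $\mu_\infty$.
\end{theorem}

The effective number of independent loci is therefore $1+\rho t/2$, whatever the sample size and the history of the population. For fixed $\rho$, the theorem and \eqref{eq:tag} give
$$
\Pp(H>t)\sim c_n\Big(1+\frac{\rho t}2\Big)e^{-L(t)} .
$$
Since $H$ increases with $n$, the uniformity also covers the limit $n=\infty$, which describes the whole population. The factor $t/2$ comes from the length of the tract around a tagged locus.

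\begin{prop}[The tract of a tagged locus]
\label{prop:local}
Assume \eqref{hyp}, fix $n$ and $M>0$, and let $\rho\ge M/t$. Conditionally on $T(0)>t$, the process can be coupled with an exponential variable $V$ of mean $2$ so that
$$
U_t\cap[0,M/t]=[0,V/t)\cap[0,M/t]
$$
with probability tending to $1$ as $t\to\infty$.
\end{prop}

For long chromosomes, Theorem \ref{thm:main} gives a limit law.

\begin{cor}
\label{cor:gumbel}
Assume \eqref{hyp} and let $t_\rho=L^{-1}(\log\rho)$. As $\rho\to\infty$, with $n\ge2$ depending on $\rho$ in an arbitrary way,
$$
L(H)-\log\Big(\frac{c_n\,\rho\,t_\rho}{2}\Big)\ \Rightarrow\ G .
$$
\end{cor}

The next corollary answers the question raised by the simulations of \cite{WH1}.

\begin{cor}
\label{cor:mean}
Let $\lambda\equiv1$. Then the convergence in Corollary \ref{cor:gumbel} holds with all moments. In particular, as $\rho\to\infty$ and uniformly in $n$,
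$$
\E[H]=\log\rho+\log\log\rho+\log\frac{3(n-1)}{2(n+1)}+\gamma+o(1),\qquad \operatorname{Var}(H)=\frac{\pi^2}6+o(1),
$$
where $\gamma$ is Euler's constant.
\end{cor}

\subsection{Multiple mergers}

Let $\Lambda$ be a finite measure on $[0,1)$. In Definition \ref{def:arg}, keep the cuts and replace the mergers by those of the $\Lambda$-coalescent \cite{Pitman,Sagitov}. When there are $b$ lineages, any given $j\ge2$ of them merge at rate
$$\int z^{j-2}(1-z)^{b-j}\Lambda(\dd z).$$
The standard model is $\Lambda=\delta_0$. Multiple mergers are known to create correlations between distant loci in models of this kind \cite{EW,BBE}. Set
$$
m=\int\frac{-\log(1-z^2)}{z^2}\,\Lambda(\dd z),\qquad v=\int\frac{\log^2(1-z^2)}{z^2}\,\Lambda(\dd z),
$$
where the integrands are extended by continuity at $z=0$.

\begin{theorem}
\label{thm:lambda}
Assume that $\Lambda((0,1))>0$ and $v<\infty$, and fix $n\ge2$. As $\rho\to\infty$,
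$$
\frac{H-m^{-1}\log\rho}{\sqrt{\log\rho}}\ \Rightarrow\ \mathcal N\Big(0,\frac v{m^3}\Big).
$$
\end{theorem}

At one locus, two lineages merge at rate $\Lambda([0,1))$. The formula of Theorem \ref{thm:main} would thus predict $H\approx\log\rho/\Lambda([0,1))$. This is wrong at first order, because $m>\Lambda([0,1))$. The tail at one locus is dominated by rare histories with few large reproduction events, whereas all loci share one typical history.

%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:local}}
\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%

We compute $\E[N_t]$ in Section \ref{sec:first}, and deduce that large samples can be replaced by bounded ones. Section \ref{sec:two} treats loci close to a tagged locus, and Section \ref{sec:far} treats distant loci. These estimates give the factorial moments of a discretized number of tracts in Section \ref{sec:fact}. Section \ref{sec:concl} concludes. Throughout, $t\ge1$.

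\subsection{The mean number of tracts}
\label{sec:first}

\begin{lemma}
\label{lem:cut}
There is a function $R\in[0,t]$ of the genealogy at $0$ such that, as $\varepsilon\to0$ with $n,t$ fixed,
$$
\Pp\big(T(\varepsilon)\le t<T(0)\ \big|\ \text{genealogy at }0\big)=\varepsilon R+O(\varepsilon^2),
$$
uniformly in the genealogy. It vanishes unless $K_0(t)=2$. On $\{K_0(t)=2\}$ it satisfies $|R-t/2|\le C(1+\tau)$, where $C$ does not depend on $n$ or $t$.
\end{lemma}

\begin{proof}
Restrict the process to the loci $0$ and $\varepsilon$, apply (P2), and suppose that $T(0)>t$. If no cut occurs before $t$, then $T(\varepsilon)>t$. Two or more cuts occur with probability $O(\varepsilon^2)$.

Suppose that there is exactly one cut, at time $s$, and that it hits the lineage $A\times\{0,\varepsilon\}$, where $A\subset[n]$. For $a\notin A$, the points $(a,0)$ and $(a,\varepsilon)$ remain in the same lineage. If $T(\varepsilon)\le t$, then $[n]\setminus A$ therefore lies in a single block of the partition at locus $0$ at time $t$. This partition is not trivial, and $A$ also lies in a single block. So it has exactly two blocks, and $A$ is one of them.

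At each time $s$, at most two lineages meet this condition, and each is cut at rate $\varepsilon/2$. This gives the expansion, with $R\le t$ and $R=0$ unless $K_0(t)=2$.

On $\{K_0(t)=2\}$, the times $s<\tau$ contribute at most $\tau$ to $R$. For $s\ge\tau$ both lineages meet the condition. The detached piece then merges with each of them at rate $\lambda$. It joins the lineage it did not come from, before time $t$, with probability $\frac12(1-e^{-2(L(t)-L(s))})$. The integral of this quantity over $[\tau,t]$ is $(t-\tau)/2+O(1)$.
\end{proof}

In the next statement, a superscript indicates the sample size.

\begin{prop}
\label{prop:first}
Uniformly in $n,\rho$ and $t\ge1$,
\begin{equation}
\label{eq:EN}
\E[N_t]=\mu\,\big(1+O(1/t)\big).
\end{equation}
Moreover, for all $n\le n'$,
\begin{equation}
\label{eq:nn}
\E\big|N^{n'}_t-N^n_t\big|+\big|\mu(n',\rho,t)-\mu(n,\rho,t)\big|\le C\Big(\frac1n+\frac1t\Big)\,\mu(n',\rho,t).
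\end{equation}
\end{prop}

\begin{proof}
The case $\rho=0$ follows from \eqref{eq:tag}, so let $\rho>0$.

\medskip
$\bullet$ Take $\varepsilon=2^{-j}\rho$. As $j\to\infty$, the number of indices $1\le i\le2^j$ with
$$T((i-1)\varepsilon)\le t<T(i\varepsilon)$$
increases to the number of tracts not containing $0$. By (P1) and Lemma \ref{lem:cut},
$$\E[N_t]=p_n(t)+\rho\,\E[R].$$
By \eqref{eq:tau}, we have $\Pp(K_0(t)>2)\le Ce^{-2L(t)}$ and $\E[\tau;K_0(t)=2]\le Ce^{-L(t)}$. Hence $\E[R]=p_n(t)(t/2+O(1))$, which proves \eqref{eq:EN}.

\medskip
$\bullet$ Let $B^n$ be the set of left endpoints of the tracts of $U^n_t$. Since $U^n_t\subset U_t^{n'}$, a point of $B^{n'}$ that belongs to $U_t^n$ is in $B^n$. So every point of $B^{n'}\setminus B^n$ lies outside $U^n_t$.

Count these points on the same grids. The time $T^n(x)$ is a function of the genealogy at $x$ of the larger sample. Fatou's lemma and the bound $R\le t$ therefore give
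$$
\E|B^{n'}\setminus B^n|\le(1+\rho t)\,\Pp\big(T^n(0)\le t<T^{n'}(0)\big)=(1+\rho t)\big(p_{n'}(t)-p_n(t)\big).
$$
By \eqref{eq:tag}, $0\le p_{n'}(t)-p_n(t)\le C(n^{-1}+t^{-1})p_{n'}(t)$. Finally,
$$
|N_t^{n'}-N_t^n|\le|B^{n'}\setminus B^n|+|B^n\setminus B^{n'}|=2|B^{n'}\setminus B^n|+N^n_t-N_t^{n'} .
$$
Taking expectations and using \eqref{eq:EN} gives \eqref{eq:nn}.
\end{proof}

\subsection{Loci close to a tagged locus}
\label{sec:two}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Restrict the process to $[0,\ell]$, where $\ell=M/t$, and condition on the genealogy at $0$. By \eqref{eq:tag} and \eqref{eq:tau}, we may assume that $\tau\le\sqrt t$. The probability of a cut before $\tau$ is at most $n\ell\tau/2=o(1)$. So we may also assume that at time $\tau$ there are exactly two lineages, each carrying all of $[0,\ell]$.

\medskip
$\bullet$ On $[\tau,t]$, the two lineages carrying $0$ do not merge. The times and positions $(s,u)$ of the cuts that hit them form a Poisson process with intensity $\dd s\,\dd u$ on $[\tau,t]\times(0,\ell)$. A detached piece merges with each of these two lineages at the same rate. We can thus attach to each cut an independent fair coin that decides which of the two the piece joins. Call the cut \emph{effective} if the coin selects the lineage that was not cut.

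Call a cut \emph{clean} if its piece is empty, or if the piece merges before time $t$ and before any further cut. If all earlier cuts were clean, a cut at time $s$ leaves at most three lineages. It then fails to be clean with probability at most
$$\frac{3\ell}{4\lambda_-}+e^{-2\lambda_-(t-s)}.$$
Integrating against $\ell\,\dd s$, we see that all cuts are clean with probability $1-O(1/t)$.

\medskip
$\bullet$ A clean cut that is not effective changes nothing. After a clean effective cut at $u$, all the material in $[u,\ell]$ lies in one lineage, so these loci have coalesced. The loci in $[0,u)$ are unaffected.

When all cuts are clean, $U_t\cap[0,\ell]$ therefore consists of the loci to the left of every effective cut. The positions of effective cuts form a Poisson process of rate $(t-\tau)/2$. Since $\tau\le\sqrt t$, the exponential law with this rate is within $o(1)$ in total variation of the one with rate $t/2$.
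\end{proof}

We record two consequences. For fixed $n,M$, and uniformly in $0\le x\le y\le M/t$,
\begin{gather}
\Pp\big(T(0)>t,\ T(y)>t\big)=p_n(t)\big(e^{-yt/2}+o(1)\big),\label{eq:loc1}\\
\Pp\big(T(0)>t,\ T(x)\le t,\ T(y)>t\big)=o(p_n(t)).\label{eq:loc2}
\end{gather}
Beyond the scale $1/t$, a cruder bound is enough.

\begin{lemma}[Two tagged loci]
\label{lem:two}
Fix $n$. For all $r>0$,
$$
\Pp\big(T(0)>t,\ T(r)>t\big)\le C\,p_n(t)\,e^{-c\min(r,1)\,t}.
$$
\end{lemma}

\begin{proof}
By a union bound, it suffices to consider four points $(a,0),(b,0),(a',r),(b',r)$. Restrict the process to them, and condition on $(a,0)$ and $(b,0)$ being separated at time $t$. This event has probability $e^{-L(t)}$. By (P2), the conditioning only suppresses the merger of their two lineages.

Suppose that $(a',r)$ and $(b',r)$ are still separated. Call the state \emph{locked} if their two lineages are those of $(a,0)$ and $(b,0)$. A locked state is left at rate $r$, through a cut. In an unlocked state, the lineages of $(a',r)$ and $(b',r)$ merge at rate at least $\lambda_-$. Cuts keep the state unlocked, and the total merger rate is at most $6\lambda_+$.

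From any state, the two points therefore come together within one unit of time with probability at least
$$
\big(1-e^{-r/2}\big)\int_0^{1/2}\lambda_-e^{-6\lambda_+s}\,\dd s\ \ge\ c\min(r,1).
$$
Apply this to $\lfloor t\rfloor$ successive unit intervals, and use \eqref{eq:tag}.
\end{proof}

\subsection{Distant loci}
\label{sec:far}

The error in the next estimate is small compared with the product of the probabilities of the rare events involved.

\begin{prop}
\label{prop:far}
Fix $n$ and $k$. Let $G_1,\dots,G_q$ be sets of loci, with at most $k$ loci in total, whose convex hulls are at mutual distances at least $\Delta\ge t$. For each $j$, let $A_j$ be an event determined by $U_t\cap G_j$, and suppose that $A_j\subset\{T(y_j)>t\}$ for some $y_j\in G_j$. Then
$$
\bigg|\Pp\Big(\bigcap_{j=1}^qA_j\Big)-\prod_{j=1}^q\Pp(A_j)\bigg|\le C\,\frac t\Delta\,e^{-qL(t)} .
$$
\end{prop}

\begin{proof}
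Restrict $\xi$ to the loci in $\bigcup_jG_j$, and let $\xi^j$ be its further restriction to $G_j$. These are finite Markov chains, with generators $\mathcal L_s$ and $\mathcal L^j_s$ at time $s$.

Let $w_j(\xi^j)$ be the number of pairs $\{a,b\}\subset[n]$ such that $(a,y_j)$ and $(b,y_j)$ are in different lineages. Cuts do not change $w_j$, mergers do not increase it, and $\mathcal L_s^jw_j=-\lambda(s)w_j$. With $|\cdot|$ denoting the number of blocks, set
$$
W=\prod_jw_j,\qquad \kappa(\xi)=\sum_j|\xi^j|-|\xi|.
$$
Both are bounded by a constant. Also $\kappa\ge0$, with equality if and only if no lineage carries loci from two of the sets $G_j$.

\medskip
$\bullet$ \textbf{Product functions.} Consider functions $f_j(\xi^j)$ with $|f_j|\le\theta_jw_j$, where the $\theta_j$ are numbers. A cut changes at most one of the $\xi^j$. A merger changes several of them only if $\kappa(\xi)\ge1$. The total merger rate is bounded, and no transition increases any $w_j$. Therefore
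\begin{equation}
\label{eq:prod}
\bigg|\mathcal L_s\prod_jf_j-\sum_j\big(\mathcal L_s^jf_j\big)\prod_{i\ne j}f_i\bigg|\le C\,\kappa\,W\prod_j\theta_j .
\end{equation}

\medskip
$\bullet$ \textbf{Time spent with $\kappa\ge1$.} Set
$$
a(s)=e^{qL(s)}\E[W(\xi_s)],\qquad b(s)=e^{qL(s)}\E[(\kappa W)(\xi_s)].
$$
Taking $f_j=w_j$ in \eqref{eq:prod} gives $a'\le Cb$ almost everywhere.

A cut that splits a lineage adds one block to $\xi$, and at most one block in total to the $\xi^j$. So it does not increase $\kappa$. If $\kappa\ge1$, some lineage carries loci from two of the sets. At rate at least $\Delta/2$, it is cut between them at a position outside all the convex hulls, which lowers $\kappa$ by one. Mergers occur at a bounded rate, and each raises $\kappa W$ by at most $CW$. Since $\kappa$ is bounded, we obtain
\begin{equation}
\label{eq:ab}
a'\le Cb,\qquad b'\le-c\Delta\,b+Ca .
\end{equation}
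With these values of $c$ and $C$, the function $y=a+Cb/(c\Delta)$ satisfies $y'\le C'y/\Delta$. As $\Delta\ge t$, it follows that $a$ is bounded by a constant on $[0,t]$. Integrating the second inequality in \eqref{eq:ab} now gives
\begin{equation}
\label{eq:intb}
\int_0^tb(s)\,\dd s\le Ct/\Delta .
\end{equation}

\medskip
$\bullet$ \textbf{Comparison with independent chains.} Let $u_j(s,\cdot)$ be the probability of $A_j$ when the chain $\xi^j$ is started from a given state at time $s$. Then $(\partial_s+\mathcal L^j_s)u_j=0$. A union bound over pairs gives
$$0\le u_j(s,\cdot)\le e^{-(L(t)-L(s))}w_j.$$
The expectation of $\prod_ju_j(s,\xi^j_s)$ equals $\prod_j\Pp(A_j)$ at $s=0$, and $\Pp(\bigcap_jA_j)$ at $s=t$. By \eqref{eq:prod}, its derivative is at most $Ce^{-qL(t)}b(s)$ in absolute value. We conclude with \eqref{eq:intb}.
\end{proof}

\subsection{Factorial moments on a grid}
\label{sec:fact}

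Fix $\delta\in(0,1)$. Let
$$I=\max(1,\lceil\rho t/\delta\rceil),\qquad h=\rho/I,\qquad x_i=ih\quad(0\le i\le I).$$
Define
$$
J_0=\{T(0)>t\},\qquad J_i=\{T(x_{i-1})\le t<T(x_i)\}\quad(1\le i\le I),\qquad Z=\sum_{i=0}^I\mathbf 1_{J_i}.
$$
Distinct events $J_i$ that occur point to distinct tracts, so $Z\le N_t$. We write $(Z)_k=Z(Z-1)\cdots(Z-k+1)$.

\begin{prop}
\label{prop:fact}
Fix $n$, $\delta$, $k\ge2$ and $A<\infty$. As $t\to\infty$, uniformly over the $\rho$ for which $\mu\le A$,
$$
\E[Z]\ge(1-\delta)\mu-o(\mu),\qquad \E[(Z)_k]=\E[Z]^k+o(\mu).
$$
\end{prop}

\begin{proof}
Write $p=p_n(t)$. We have $h\le\delta/t$, $(I+1)p\le C\mu$ and $\log(I+2)\le Ct$.

By \eqref{eq:loc1}, for $i\ge1$,
$$\Pp(J_i)=p\,\big(1-e^{-ht/2}+o(1)\big)\ge p\,\big((1-\delta)ht/2-o(1)\big).$$
Summing over $i$ gives the first claim.

If $I=1$, then $Z\le1$ and $\mu\to0$, so the second claim is clear. Assume from now on that $I\ge2$, so that $h\ge\delta/(2t)$.

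The moment $\E[(Z)_k]$ is the sum of $\Pp(J_{i_1}\cap\dots\cap J_{i_k})$ over $k$-tuples of distinct indices. Link two indices of a tuple if their grid points are within distance $t^2$. Call the connected components \emph{clusters}.

\medskip
$\bullet$ \textbf{Clusters factorize.} Suppose that a tuple has $q\ge2$ clusters, at minimal distance $\Delta>t^2$. The event attached to a cluster involves its grid points and their left neighbors. For large $t$, Proposition \ref{prop:far} thus lets us replace the probability by the product over clusters, with an error at most $Ct\Delta^{-1}e^{-qL(t)}$.

To sum these errors, choose one index in each cluster. Given these, each other index has at most $Ct^3$ possible values. The minimal distance $\Delta'$ between the chosen grid points satisfies $\Delta'\le(2k+1)\Delta$. The sum of $1/\Delta'$ over $q$-tuples of distinct indices is at most $C(I+1)^{q-1}h^{-1}\log(I+2)$. The total error from tuples with $q$ clusters is therefore at most
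$$
Ct^{3k+3}\,(I+1)^{q-1}e^{-qL(t)}\le Ct^{3k+3}e^{-L(t)}\mu^{q-1}=o(\mu).
$$

\medskip
$\bullet$ \textbf{Clusters with several indices are negligible.} Let $\sigma_j$ be the sum of $\Pp(J_{i_1}\cap\dots\cap J_{i_j})$ over $j$-tuples of distinct indices that form one cluster. Then $\sigma_1\le C\mu$. We claim that $\sigma_j=o(\mu)$ for $2\le j\le k$.

Let $i$ and $i+l$ be the smallest and largest indices of such a tuple. Then $l\le Ct^3$, and at most $j!\,l^{j-2}$ tuples correspond to a given $(i,l)$. The event considered implies
$$
T(x_i)>t,\qquad T(x_{i+l-1})\le t,\qquad T(x_{i+l})>t .
$$
Fix $l_0$. For $l\le l_0$, this has probability $o(p)$ by \eqref{eq:loc2}. For $l>l_0$, it has probability at most $Cp\,e^{-c\min(l\delta/2,\,t)}$ by Lemma \ref{lem:two}. Hence
$$
\limsup_{t\to\infty}\frac{\sigma_j}{\mu}\le C\sum_{l>l_0}l^{j-2}e^{-c\delta l/2},
$$
with $C$ independent of $l_0$. Letting $l_0\to\infty$ proves the claim.

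After factorization, the tuples with a given cluster structure contribute at most the corresponding product of the $\sigma_j$. As $\mu\le A$, all tuples having a cluster of size at least two contribute $o(\mu)$ in total.

\medskip
$\bullet$ \textbf{The main term.} It remains to sum $\Pp(J_{i_1})\cdots\Pp(J_{i_k})$ over tuples whose grid points are more than $t^2$ apart. The unrestricted sum is $\E[Z]^k$. Since $\Pp(J_i)\le p$, the excluded tuples contribute at most $Ct^3p\,\mu^{k-1}=o(\mu)$.
\end{proof}

\subsection{Conclusion: end of the proof of Theorem \ref{thm:main}}
\label{sec:concl}

Consider a sequence of parameters $(n,\rho,t)$ with $t\to\infty$. Passing to a subsequence, we may assume that $\mu\to\mu_\infty\in[0,\infty]$, and that $n$ is constant or tends to infinity. We must show three things:
\begin{itemize}
\item[(i)] if $\mu_\infty=0$, then $\Pp(N_t\ge1)\sim\mu$;
\item[(ii)] if $0<\mu_\infty<\infty$, then $N_t\Rightarrow\mathrm{Poisson}(\mu_\infty)$;
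\item[(iii)] if $\mu_\infty=\infty$, then $\Pp(N_t\ge1)\to1$.
\end{itemize}

\medskip
$\bullet$ Let $n$ be constant. In case (i), \eqref{eq:EN} and Proposition \ref{prop:fact} give
$$
(1+o(1))\mu\ge\Pp(N_t\ge1)\ge\E[Z]-\tfrac12\E[(Z)_2]\ge(1-\delta-o(1))\mu ,
$$
and $\delta$ is arbitrary.

In case (ii), every subsequential limit $z$ of $\E[Z]$ lies in $[(1-\delta)\mu_\infty,\mu_\infty]$. Along the corresponding subsequence, $Z\Rightarrow\mathrm{Poisson}(z)$ by the method of moments. Also
$$\Pp(N_t\ne Z)\le\E[N_t-Z]\le\delta\mu_\infty+o(1).$$
Letting $\delta\to0$ proves (ii).

\medskip
$\bullet$ Let $n\to\infty$, and fix $n_0$. By \eqref{eq:nn}, replacing $n$ by $n_0$ changes $\mu$ by at most $(C/n_0+o(1))\mu$. It changes $N_t$ with probability at most the same quantity. Apply the previous step to $n_0$, along a subsequence if needed, and let $n_0\to\infty$. This proves (i) and (ii).

\medskip
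$\bullet$ In case (iii), fix $A>0$. Since $p_n(t)\to0$, for large $t$ there is $\rho'\le\rho$ with $\mu(n,\rho',t)=A$. Restricting to $[0,\rho']$ and using (ii) gives $\liminf\Pp(H>t)\ge1-e^{-A}$. Let $A\to\infty$. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Corollary \ref{cor:gumbel} and Corollary \ref{cor:mean}}
\label{sec:cor}
%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Corollary \ref{cor:gumbel}]
Fix $x\in\mathbb R$ and define $t$ by $L(t)=\log(c_n\rho t_\rho/2)+x$. By \eqref{hyp}, $t_\rho$ is of order $\log\rho$, and $t-t_\rho=O(\log\log\rho)$. Thus $t/t_\rho\to1$, and \eqref{eq:tag} gives $\mu\to e^{-x}$. By Theorem \ref{thm:main}, $\Pp(H\le t)\to\exp(-e^{-x})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean}]
Let $t_0=\log\rho+\log\log\rho$. It suffices to bound each moment of $|H-t_0|$, uniformly in $n$ and in large $\rho$.

\medskip
$\bullet$ For the upper tail, \eqref{eq:EN} gives, for $x\ge0$,
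$$\Pp(H>t_0+x)\le\E[N_{t_0+x}]\le C(1+x)e^{-x}.$$

\medskip
$\bullet$ For the lower tail we may take $n=2$, since $H$ increases with $n$. Let $1\le t\le t_0$. Let $Y$ be the number of points of $U_t$ among the $I'=\lfloor\rho t\rfloor+1$ loci $0,1/t,2/t,\dots$. Then $\E[Y]=I'e^{-t}$.

Consider two of these loci at distance $l/t$. For $l\le t^2$, Lemma \ref{lem:two} bounds the covariance of their indicators by $Ce^{-t}e^{-c\min(l,t)}$. For $l>t^2$, Proposition \ref{prop:far} bounds it by $Ct^2l^{-1}e^{-2t}$. Hence
$$
\operatorname{Var}(Y)\le CI'e^{-t}+CI't^2\log(I'+1)\,e^{-2t}.
$$
Chebyshev's inequality gives
$$
\Pp(H\le t)\le\Pp(Y=0)\le\frac{Ce^t}{\rho t}+\frac{C\log^2\rho}{\rho}.
$$
For $0\le x\le t_0-1$ we have $t_0/(t_0-x)\le1+x$, and therefore
$$\Pp(H\le t_0-x)\le C(1+x)e^{-x}+C\rho^{-1}\log^2\rho.$$
Since $t_0-H\le t_0\le2\log\rho$, all moments of $(t_0-H)^+$ are bounded.
\end{proof}

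%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:lambda}}
\label{sec:lambda}
%%%%%%%%%%%%%%%%%%%%%%

Here constants may depend on $\Lambda$. Property (P1) still holds. Fix $x\in\mathbb R$, and set
$$t=m^{-1}\log\rho+x\sqrt{\log\rho}.$$
We condition on the large reproduction events, and then compare $H$ with a tagged locus by a first and a second moment.

\bigskip

\textbf{The environment.} Split $\Lambda$ into its restrictions to $[0,1/t]$ and $(1/t,1)$. We realize the second part, as in \cite{Pitman}, by a Poisson process $\mathcal E$ on $[0,t]\times(1/t,1)$ with intensity $\dd s\,z^{-2}\Lambda(\dd z)$. At an atom $(s,z)$, each lineage is selected independently with probability $z$, and the selected lineages merge. The atoms arrive at rate at most $Ct^2$.

Between atoms, the first part of $\Lambda$ acts, and any two lineages come together at rate $\beta=\Lambda([0,1/t])$. For a sample of size two and any locus $y$, we thus have
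\begin{equation}
\label{eq:S}
\Pp(T(y)>s\mid\mathcal E)=e^{-S(s)},\qquad S(s):=\beta s-\sum_{(s',z)\in\mathcal E,\ s'\le s}\log(1-z^2).
\end{equation}

Consider the subordinator with drift $\Lambda(\{0\})$ that jumps by $-\log(1-z^2)$ at rate $z^{-2}\Lambda(\dd z)$, $z\in(0,1)$. Its mean and variance at time $1$ are $m$ and $v$. In the natural coupling, its value at time $t$ differs from $S(t)$ by a variable whose mean and variance are both $O(1/t)$. Hence
$$(S(t)-mt)/\sqrt t\Rightarrow\mathcal N(0,v).$$
It follows that $\Pp(S(t)>\log\rho)$ converges to the probability that $\mathcal N(0,v/m^3)$ is at most $x$. It therefore suffices to show that, for each fixed $\varepsilon>0$,
\begin{equation}
\label{eq:goal}
\Pp\big(H>t,\ S(t)\ge\log\rho+\varepsilon\sqrt t\big)\to0,\qquad
\Pp\big(H\le t,\ S(t)\le\log\rho-\varepsilon\sqrt t\big)\to0 .
\end{equation}
The time $H$ is the maximum of the corresponding times for the $\binom n2$ subsamples of size two. So it is enough to prove both limits for $n=2$.

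\bigskip

\textbf{Upper bound.} If $T(y')\le t<T(y)$, then one of the two lineages carrying $y$ is cut between $y$ and $y'$ before time $t$. Given $\mathcal E$ and the genealogy at $y$, such cuts occur at rate $|y-y'|$. So
$$\Pp\big(T(y')\le t<T(y)\mid\mathcal E\big)\le|y-y'|\,t\,e^{-S(t)}.$$
Counting tracts on fine grids, as in Proposition \ref{prop:first}, gives
$$\Pp(H>t\mid\mathcal E)\le(1+\rho t)e^{-S(t)}.$$
This proves the first limit in \eqref{eq:goal}.

\bigskip

\textbf{Lower bound.} Set $\eta=e^{-\varepsilon\sqrt t/4}$ and $\Delta=\eta^{-2}$. Call $\mathcal E$ \emph{good} if:
\begin{itemize}
\item it has at most $t^4$ atoms;
\item their times are at least $t^{-6}$ away from each other and from $0$;
\item all of them satisfy $1-z^2\ge\eta$.
\end{itemize}
The first two conditions hold with probability $1-O(1/t)$, because the rate of atoms is at most $Ct^2$. The expected number of atoms violating the third is at most
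$$\frac{16}{\varepsilon^2}\int_{\{1-z^2<\eta\}}\frac{\log^2(1-z^2)}{z^2}\,\Lambda(\dd z),$$
which tends to $0$ since $v<\infty$. So $\mathcal E$ is good with probability tending to $1$.

\begin{lemma}
\label{lem:quenched}
Let $n=2$. Uniformly over good $\mathcal E$ and over loci with $|y-y'|\ge\Delta$,
$$
\Pp\big(T(y)>t,\ T(y')>t\mid\mathcal E\big)\le(1+o(1))\,e^{-2S(t)} .
$$
\end{lemma}

\begin{proof}
Restrict the process to the two loci. Let $D_s=\{T(y)>s,\ T(y')>s\}$. Let $\kappa_s\in\{0,1,2\}$ be the number of lineages that carry both loci at time $s$. Set
$$
a(s)=e^{2S(s)}\Pp(D_s\mid\mathcal E),\qquad b(s)=e^{2S(s)}\E[\kappa_s\mathbf 1_{D_s}\mid\mathcal E].
$$
Then $a(0)=1$ and $b\le2a$.

\medskip
$\bullet$ \textbf{Between atoms.} On $D_s\cap\{\kappa_s=0\}$ there are four distinct lineages. At least one of the two loci then coalesces at rate
$$2\beta-\int_{[0,1/t]}z^2\Lambda(\dd z)\ge2\beta-Ct^{-2}.$$
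Each lineage carrying both loci is split at rate at least $\Delta/2$, and mergers occur at a bounded rate. Therefore
\begin{equation}
\label{eq:ab2}
a'\le Ct^{-2}a+Cb,\qquad b'\le-\tfrac12\Delta\,b+Ca .
\end{equation}

Let $[s_0,s_1)$ be one of the intervals into which the atoms divide $[0,t]$. For large $t$ we have $\Delta\ge t^2$. The function $a+2Cb/\Delta$ then has derivative at most $C't^{-2}$ times itself on this interval. So, throughout the interval,
$$
a\le\bar a:=(1+C'/\Delta)\,e^{C'(s_1-s_0)/t^2}\,a(s_0).
$$
If $s_1$ is the time of an atom, then $s_1-s_0\ge t^{-6}$. The second inequality in \eqref{eq:ab2} then gives, for large $t$,
$$
b(s_1-)\le2a(s_0)e^{-\Delta t^{-6}/2}+2C\bar a/\Delta\le C'\bar a/\Delta .
$$

\medskip
$\bullet$ \textbf{At an atom $(s_1,z)$.} If $\kappa_{s_1-}=0$, both loci remain uncoalesced with probability $(1-z^2)^2$. Otherwise they do so with probability at most $1-z^2$. Since $e^{2S}$ is multiplied by $(1-z^2)^{-2}$,
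$$
a(s_1)\le a(s_1-)+\eta^{-1}b(s_1-)\le(1+C'\eta)\,\bar a .
$$

Multiplying these bounds over the at most $t^4+1$ intervals gives
$$a(t)\le(1+C\eta)^{t^4+1}e^{C/t}=1+o(1).\qedhere$$
\end{proof}

Let $Y$ be the number of points of $U_t$ among the loci $0,\Delta,2\Delta,\dots$ in $[0,\rho]$. Suppose that $\mathcal E$ is good and that $S(t)\le\log\rho-\varepsilon\sqrt t$. By \eqref{eq:S},
$$\E[Y\mid\mathcal E]\ge\frac\rho\Delta\,e^{-S(t)}\ge e^{\varepsilon\sqrt t/2}.$$
By Lemma \ref{lem:quenched},
$$\E[Y^2\mid\mathcal E]\le\E[Y\mid\mathcal E]+(1+o(1))\,\E[Y\mid\mathcal E]^2.$$
The Cauchy--Schwarz inequality now gives $\Pp(Y\ge1\mid\mathcal E)\to1$, uniformly over such $\mathcal E$. This proves the second limit in \eqref{eq:goal}, and the theorem. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%
\section{Some examples}
\label{sec:ex}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Examples with binary mergers}

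\textbf{Ex.1. Constant population size.} For a pair of chromosomes, $c_2=1$ and
$$H-\log\rho-\log\log\rho\Rightarrow G-\log2.$$
If $n\to\infty$ together with $\rho$, the limit is $G+\log(3/2)$. Sampling the whole population instead of a pair thus increases $\E[H]$ by only $\log3+o(1)$.

\bigskip

\textbf{Ex.2. Recent growth or a bottleneck.} Suppose that \eqref{hyp} holds and that $\lambda(s)=\lambda_\infty$ for all large $s$. Set $b=\int_0^\infty(\lambda(s)-\lambda_\infty)\,\dd s$. Corollary \ref{cor:gumbel} becomes
$$
\lambda_\infty H-\log\rho-\log\log\rho\ -\ \log\frac{c_n}{2\lambda_\infty}+b\ \Rightarrow\ G .
$$
The recent history affects the oldest ancestor only through the shift $b$.

\subsection{Examples with multiple mergers}

\textbf{Ex.3. Reproduction events of a fixed size.} Take $\Lambda=\delta_\psi$ with $\psi\in(0,1)$, as in the models of Eldon and Wakeley \cite{EW}. Then
$$m=-\psi^{-2}\log(1-\psi^2),\qquad v=\psi^2m^2.$$
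The limiting variance in Theorem \ref{thm:lambda} is $\psi^2/m$.

\bigskip

\textbf{Ex.4. Beta coalescents.} The condition $v<\infty$ holds for every Beta distribution $\Lambda$. For the Bolthausen--Sznitman coalescent, $\Lambda$ is Lebesgue measure on $(0,1)$, and an integration by parts gives
$$
m=2\log2,\qquad v=\frac{\pi^2}3-4\log^22 .
$$
For two chromosomes, the coalescence time at each locus is a standard exponential variable, exactly as in Ex.1. Yet $H/\log\rho$ converges in probability to $1/(2\log2)\approx0.72$ instead of $1$.

\end{document}
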